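\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\order}[1]{\mathcal{O}(#1)}

\begin{document}

\title{\bf The Minimax Regret of Distributed Online Prediction\\ on Arbitrary Connected Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a network of $n$ nodes that makes $m$ predictions on i.i.d.\ data under a smooth convex loss, where $\gamma\ge n$ samples arrive during each exchange of messages between neighbours. Known bounds on the regret consist of $\order{\sqrt m}$ plus an overhead that grows with the diameter or the inverse spectral gap of the network. We show that neither dependence is necessary. In any fixed dimension, the minimax regret is $\Theta(\sqrt m+\sqrt{n\gamma})$ on every connected graph and for every horizon $m\ge\gamma$. This rate is attained with one vector per link per exchange and at most two gradient evaluations per sample. We also give a method that uses a single gossip iteration per round and whose regret is independent of the dimension. Its overhead is $\order{\sqrt{n\gamma\log n}}$ on every connected graph and $\order{\sqrt{n\gamma}}$ on expanders and square grids. For stochastic optimization, the gossip method achieves linear speedup after $\order{n}$ iterations on every connected graph, which is optimal on a path.
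\end{abstract}

\section{Introduction}

When data arrive faster than one processor can handle them, the stream has to be split across a network. The standard way to coordinate the nodes is to average mini-batch gradients over the whole network, either exactly~\cite{Dekel} or by gossip~\cite{TR}. The time spent waiting for each average then shows up in the regret, and on a poorly connected network it dominates the regret for a long time. This paper determines how much of that cost is unavoidable.

\subsection{Online Prediction}

We work in the setting of Tsianos and Rabbat~\cite{TR}. A node chooses a predictor $w$ from a convex set $\W\subset\R^d$, observes a fresh sample $x$ from an unknown distribution, and suffers the loss $f(w,x)$. Let $F(w)=\E_x[f(w,x)]$, and let $w^*$ minimize $F$ over $\W$. The regret $R_n(m)$ is the sum of $f(w,x)-f(w^*,x)$ over the first $m$ predictions made in the network. Predictions continue while nodes communicate, and $\gamma$ samples arrive to the network during one gossip iteration.

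A single processor has regret of order $\sqrt m$. The distributed mini-batch algorithm of Dekel et al.~\cite{Dekel} matches this up to an additive overhead, which is at least of order $\gamma\operatorname{diam}(G)$ on a graph $G$. The main theorem of~\cite{TR} shows that gossip can replace exact averaging. With a gossip matrix $P$, it requires about $\log n/(1-\lambda_2(P))$ iterations per round, and the overhead in the bound is at least $\gamma$ times this number. On a ring with $\gamma=n$, the two overheads are $n^2$ and $n^3\log n$.

\subsection{Stochastic Optimization}

In stochastic optimization only the final predictor is judged, and one asks when $n$ nodes that share $m$ samples reach the serial error $\order{1/\sqrt m}$. The best result for gossip methods that we know is due to Kluger, Attia and Koren~\cite{KAK}. With one sample per node per iteration and spectral gap $\rho$, they reach this error for $n\lesssim\sqrt\rho\,m^{3/4}$, up to logarithms. On a ring this means $n\lesssim m^{3/8}$. They also prove a matching lower bound, in which different nodes hold different objectives. It does not apply to the identically distributed data of~\cite{TR}.

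\subsection{Contributions}

All of our results use only the assumptions of~\cite{TR}.

First, we give a method with one gossip iteration per round and regret $\order{\sqrt m+\sqrt{n\gamma\Lambda}}$ in any dimension. Here $\Lambda$ is an average over the spectrum of the graph. With weights computed from the degrees of neighbours, $\Lambda=\order{\log n}$ on every connected graph, and $\Lambda=\order{1}$ on expanders and square grids.

Second, we remove the dependence on the graph altogether. A method that aggregates over local groups of nodes has regret $\order{\sqrt m+\sqrt{n\gamma\log(2d)}}$ on every connected graph. Every method has regret $\Omega(\sqrt m+\sqrt{n\gamma})$, even on the complete graph with messages of unlimited size. In fixed dimension, a path is therefore as good as a complete graph, up to a constant factor.

Third, for stochastic optimization, the gossip method reaches the serial error for $n\lesssim\sqrt m$ on every connected graph, with no logarithmic factor. On a path no method can use more nodes efficiently.

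One gap remains. If the dimension grows with $n$, our upper and lower bounds on the overhead differ by a factor of order $\sqrt{\log(2\min\{n,d\})}$.

\subsection{Paper Organization}

Section~\ref{sec:prob} fixes the model, and Section~\ref{sec:avg} describes the communication protocols. The methods are defined in Section~\ref{sec:alg}. Section~\ref{sec:results} states the results and Section~\ref{sec:analysis} proves them. Section~\ref{sec:discussion} compares them with earlier work, and Section~\ref{sec:conc} lists open questions.

\section{Notation and Assumptions}
\label{sec:prob}

Norms are Euclidean, gradients are taken in $w$, and $C$ denotes a universal constant whose value may change from line to line.

\begin{ass}\label{ass:set}
The set $\W\subset\R^d$ is compact and convex, with diameter $D>0$.
\end{ass}
\begin{ass}
For every $x$, the function $f(\cdot,x)$ is convex and $L$-Lipschitz on $\W$, and its gradient is $K$-Lipschitz on $\W$.
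\end{ass}
\begin{ass}
The samples are i.i.d., and $\E_x\norm{\nabla f(w,x)-\nabla F(w)}^2\le\sigma^2$ for all $w\in\W$, where $\sigma>0$.
\end{ass}
\begin{ass}\label{ass:graph}
The graph $G$ on the nodes $1,\dots,n$ is undirected and connected, and $n\ge2$.
\end{ass}

These assumptions are in force throughout. We may suppose that $\W$ has nonempty interior. Otherwise we work in its affine hull and project the gradients, which increases none of the constants. Then $\norm{\nabla f}\le L$ on $\W$. All nodes know a common point $w_0\in\W$, and we write $M=LD+KD^2$.

Time is divided into \emph{slots}, each as long as one gossip iteration. In a slot, a node may send one vector in $\R^d$ to each neighbour. The vector is computed at the start of the slot and delivered at its end. Each node also makes $\tau=\gamma/n$ predictions per slot, one after another. We take $\tau$ to be a positive integer, lengthening the slots if necessary. After $T\ge1$ slots the network has made $m=\gamma T$ predictions. Note that $n\sqrt\tau=\sqrt{n\gamma}$.

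For $w\in\W$ define
\[
\phi(w)=F(w)-F(w^*),\qquad \ell(w)=\ip{\nabla F(w)}{w-w^*},\qquad V(w)=\E_x\norm{\nabla f(w,x)-\nabla f(w^*,x)}^2 .
\]
Then $0\le\phi\le\ell\le LD$. Each prediction is independent of the sample on which it is tested, so $\E[R_n(m)]$ is the sum of $\E\,\phi$ over all predictions. In particular it is nondecreasing in $m$.

\begin{lem}\label{lem:var}
For $w\in\W$ and $\varepsilon\in(0,1)$,
\[
V(w)\le K\ell(w)\qquad\text{and}\qquad V(w)\le 2K\log(1/\varepsilon)\,\phi(w)+2K^2D^2\varepsilon^2 .
\]
\end{lem}

The first inequality is the familiar co-coercivity of gradients. The logarithm in the second lets us assume smoothness on $\W$ only. The proof is in Appendix~\ref{app:var}.

\section{Distributed Averaging Protocols}
\label{sec:avg}

\subsection{Gossip Weights}

Assign weights $c_{ij}=c_{ji}>0$ to the edges of $G$, and let $\pi_i=\sum_jc_{ij}$. We require $\sum_i\pi_i\le2n$. In one gossip iteration the nodes exchange vectors $a_i$, and node $i$ computes
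\[
(Qa)_i=\sum_jc_{ij}(a_i-a_j).
\]
The Laplacian $Q$ has eigenvalues $0=\nu_1<\nu_2\le\dots\le\nu_n$ and satisfies $Q\preceq2\operatorname{diag}(\pi)$. Define
\[
\Lambda=1+\frac1n\sum_{j=2}^n\frac1{\sqrt{\nu_j}},\qquad \Lambda_0=1,\qquad \Lambda_k=\frac1n\sum_{j=2}^n\frac{2^k}{1+4^k\nu_j}\quad(k\ge1).
\]
Since $\sum_{k\ge1}\min\{2^k,2^{-k}/\nu\}\le4/\sqrt\nu$, we have $\sum_{k\ge0}\Lambda_k\le4\Lambda$.

A symmetric gossip matrix $P$ gives admissible weights $c_{ij}=P_{ij}$, with $Q=I-P$. Another admissible choice is given by the \emph{degree weights}
\[
c_{ij}=\frac1{\deg i}+\frac1{\deg j},
\]
for which $\sum_i\pi_i=2n$. Up to a factor of two, these are the minimum-degree weights used to speed up random walks~\cite{DF}.

\begin{lem}\label{lem:spec}
With the degree weights on any connected graph, $\sqrt{\nu_j}\ge(j-1)/(18n)$ for all $j$. Consequently $\Lambda\le19+18\log n$, and $\Lambda_k\le29$ for all $k$.
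\end{lem}

The proof, in Appendix~\ref{app:spec}, follows the spectral embedding approach of Lyons and Oveis Gharan~\cite{LOG}.

\subsection{Relaying Along a Path}

Our second method uses a classical ordering of the nodes due to Sekanina~\cite{Sek}. A proof is included in Appendix~\ref{app:path}.

\begin{lem}\label{lem:path}
The nodes of any connected graph can be arranged in a sequence so that, in six slots, every node can send one vector to its predecessor and one to its successor.
\end{lem}

\section{Variance-Reduced Methods Without Global Averaging}
\label{sec:alg}

Both methods use the gradient estimate of SVRG~\cite{JZ} with fresh samples, as in~\cite{Frostig}. Given an \emph{anchor} $u$ and an estimate $\ghat$ of $\nabla F(u)$, it is
\[
\nabla f(w,x)-\nabla f(u,x)+\ghat .
\]
Its variance is small when $w$ and $u$ are nearly optimal. The remaining error, $\ghat-\nabla F(u)$, is fixed as long as the anchor is, and the nodes communicate in order to reduce it.

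\subsection{The Gossip Method}
\label{sec:gossipalg}

The method is a primal--dual iteration of Chambolle--Pock type~\cite{CP}, with local steps between communications as in~\cite{LLZ}. It has one parameter $\beta>0$, and we set $\kappa=\beta/(2\tau)$. Node $i$ starts from $w_i=a_i=\wbar_i=w_0$ and $q_i=0$. Epoch $k=0,1,\dots$ proceeds as follows, with $N_k=\tau2^k$.

\begin{enumerate}
\item Set $z_i=0$. If $k\ge1$, let $u_i$ be a uniformly random one of the $N_{k-1}$ predictions that node $i$ made in the computation slots of epoch $k-1$. (Its index can be drawn in advance.) For $2^k$ slots, predict $u_i$, and let $\ghat_i$ be the average of the $N_k$ gradients $\nabla f(u_i,x)$.
\item Perform $2^k$ rounds, each made of two slots.

\emph{Computation slot.} Repeat the following $\tau$ times. Predict $w_i$ and observe $x$. Let $g_i=\nabla f(w_i,x)-\nabla f(u_i,x)+\ghat_i$, or $g_i=\nabla f(w_i,x)$ if $k=0$. Update
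\begin{equation}\label{eq:update}
w_i\leftarrow\arg\min_{w\in\W}\Big\{\ip{g_i+z_i+\kappa q_i}{w}+\frac\beta2\Big(\norm{w-w_i}^2+\frac{\pi_i}{\tau}\norm{w-a_i}^2+\frac1{N_k}\norm{w-\wbar_i}^2\Big)\Big\}.
\end{equation}
At the end of the slot, replace $a_i$ by the average of the $\tau$ points produced by~\eqref{eq:update}.

\emph{Gossip slot.} Predict $a_i$ and send it to the neighbours. Set $q_i\leftarrow(Qa)_i$ and then $z_i\leftarrow z_i+\kappa q_i$.
\item Replace $\wbar_i$ by the average of the $N_k$ points produced by~\eqref{eq:update} in this epoch.
\end{enumerate}

The update~\eqref{eq:update} is a single Euclidean projection, and the method does not need to know the horizon. The nodes are never asked to agree. In epoch $k$ the dual variables $z_i$ cancel the components of the anchor errors along eigenvectors with $\nu_j\gtrsim4^{-k}$, and by Lemma~\ref{lem:spec} few components are left.

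\subsection{The Interval Method}
\label{sec:intervalalg}

Arrange the nodes as in Lemma~\ref{lem:path}, and put
\[
U=M\sqrt{\log_2(2d)},\qquad \alpha=U/D^2,\qquad \theta_k=2^k\sqrt\tau,\qquad \bar k=\lfloor\log_2n\rfloor .
\]
Stage $0$ lasts one slot. Each node runs projected stochastic gradient descent from $w_0$ with step size $D/(L\sqrt\tau)$, and calls the average of its predictions $p_i^0$.

During stage $k=1,\dots,\bar k$, node $i$ predicts $p_i^{k-1}$. Write $t=2^k$ and $\theta=\theta_k$. The sequence of nodes is cut into intervals of between $t$ and $2t$ nodes, each led by its first node. Every interval does the following.

\begin{enumerate}
\item The leader sends its current predictor along the interval as the anchor $u$. The first $t$ nodes each evaluate $\tau t$ gradients at $u$ on fresh samples. Partial sums are relayed back, and the leader obtains the average $\ghat$ of these $\theta^2$ gradients.
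\item The leader approximately minimizes
\[
\Psi(w)=\phi(w)+\ip{\ghat-\nabla F(u)}{w-w_0}+\frac{\alpha}{2\theta}\norm{w-w_0}^2
\]
by the accelerated stochastic method of Lan~\cite{Lan}. Let $R=\lceil\theta^{3/5}\rceil$ and $\omega=C_1\alpha(1+\log\theta)\theta^{1/10}$, where $C_1$ is a universal constant fixed in Section~\ref{sec:inner}. Starting from $v_0=\zeta_0=w_0$, compute for $j=1,\dots,R$
\[
y_j=\tfrac{j-1}{j+1}v_{j-1}+\tfrac2{j+1}\zeta_{j-1},\qquad
\zeta_j=\operatorname{Proj}_\W\big(\zeta_{j-1}-\tfrac j\omega G_j\big),\qquad
v_j=\tfrac{j-1}{j+1}v_{j-1}+\tfrac2{j+1}\zeta_j .
\]
Here $G_j$ is the average of $\nabla f(y_j,x)-\nabla f(u,x)+\ghat+\frac\alpha\theta(y_j-w_0)$ over $R$ fresh samples. If $\tau\ge\sqrt t$, the leader uses its own samples. Otherwise the first $\lceil t^{1/4}\rceil$ nodes share this work, receiving $y_j$ and relaying their sums back.
\item The leader sends $v_R$ along the interval, and every node in it sets $p_i^k=v_R$.
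\end{enumerate}

Stage $k$ fits in $C2^k$ slots. This is clear for steps 1 and 3. For step 2, note that $R^2\le4t^{6/5}\tau^{3/5}$. If $\tau\ge\sqrt t$, this is at most $4\tau t$ samples. If $\tau<\sqrt t$, then $R\le2t^{3/4}$, and the step takes at most $C(Rt^{1/4}+R^2/(\tau t^{1/4}))\le Ct$ slots.

After stage $\bar k$, the nodes start the gossip method with the degree weights and $\beta=5K+\sigma\sqrt\tau/D$. They keep predicting $p_i^{\bar k}$ until its epoch $\bar k+1$ begins, and use its predictions from then on.

\section{Main Results}
\label{sec:results}

\subsection{Online Prediction}

\subsubsection{Regret with One Gossip Iteration per Round}

\begin{thm}\label{thm:gossip}
Run the gossip method with any admissible weights and $\beta=5K+\sigma\sqrt{\tau\Lambda}/D$. Then for every $m$,
\[
\E[R_n(m)]\le35\,\sigma D\sqrt m+60\,\sigma D\sqrt{n\gamma\Lambda}+100\,nKD^2+11\,nLD .
\]
The same holds if $\Lambda$ is replaced, in both $\beta$ and the bound, by any upper bound on it.
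\end{thm}

By Lemma~\ref{lem:spec}, the degree weights give regret $\order{\sqrt m+\sqrt{n\gamma\log n}}$ on every connected graph. Better connected graphs have smaller $\Lambda$. We always have $\Lambda\le1+\nu_2^{-1/2}$, so $\Lambda$ is bounded on expanders. It is also bounded on square grids, where $\nu_j\gtrsim(j-1)/n$, although their spectral gap vanishes.

\subsubsection{The Minimax Regret}

On a path, $\Lambda$ is of order $\log n$, because each of $\log n$ epochs contributes equally to the bound. The interval method makes these contributions telescope.

\begin{thm}\label{thm:interval}
On every connected graph and for every $m$, the interval method satisfies
\[
\E[R_n(m)]\le C\Big(\sigma D\sqrt m+(LD+KD^2)\sqrt{n\gamma\log_2(2d)}\Big).
\]
\end{thm}

The next bound is a standard two-point argument. We include it to show that the rates above are the right ones.

\begin{thm}\label{thm:lower}
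Let $\sigma\le L$ and $m=\gamma T$. For any graph and any method, even one with unlimited computation and message sizes, there is a problem satisfying Assumptions~\ref{ass:set}--\ref{ass:graph} on which
\[
\E[R_n(m)]\ge\frac{\sigma D}{32}\big(\sqrt m+\sqrt{n\gamma}\big).
\]
If $G$ is a path and the nodes output points $\widehat w_i$ after $T$ slots, there is a problem on which
\[
\frac1n\sum_{i=1}^n\E\,\phi(\widehat w_i)\ge\frac{\sigma D}{64}\Big(\frac1{\sqrt m}+\frac1{T\sqrt\tau}\Big).
\]
\end{thm}

\begin{cor}
Fix $d$, $D$, $K$, $L$ and $\sigma\le L$. The minimax expected regret is $\Theta(\sqrt m+\sqrt{n\gamma})$, uniformly over all connected graphs, all $\gamma=n\tau$ and all horizons $m=\gamma T$.
\end{cor}

The term $\sqrt{n\gamma}$ is the regret incurred before the first message is delivered. So the total later cost of decentralization is at most a constant times the cost of that first slot, plus the serial regret.

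\subsection{Stochastic Optimization}

\begin{thm}\label{thm:opt}
Run the gossip method on any connected graph for $T\ge2$ slots, with the degree weights and $\beta=5K+\sigma\sqrt\tau/D$. Let $\widehat w_i$ be the value of $\wbar_i$ at the end of the last completed epoch. Then
\[
\frac1n\sum_{i=1}^n\E\,\phi(\widehat w_i)\le C\Big(\frac{\sigma D}{\sqrt m}+\frac{\sigma D}{T\sqrt\tau}+\frac{LD+KD^2}{\tau T}\Big).
\]
\end{thm}

The bound depends on neither the graph nor the dimension. It is $\order{1/\sqrt m}$ as soon as $T\ge n$, which for $\tau=1$ means $n\le\sqrt m$. By Theorem~\ref{thm:lower}, the first two terms cannot be improved on a path. If the guarantee is wanted at every node, choose one node uniformly at random in advance and flood its output. This takes at most $n$ further slots.

\section{Analysis}
\label{sec:analysis}

\subsection{Proof of Theorem~\ref{thm:gossip}}

Let $A_k$ be the expected sum of $\ell$ over all predictions made by all nodes in the computation slots of epoch $k$, and let $A_{-1}=0$. The choice of anchors gives
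\begin{equation}\label{eq:anchor}
N_k\sum_i\E\,\ell(u_i)=2A_{k-1}\qquad(k\ge1).
\end{equation}
The main estimate is the following lemma, proved in Section~\ref{sec:epoch}.

\begin{lem}\label{lem:epoch}
Let $\beta\ge5K$. There are numbers $\psi_k\in[0,\,2n\beta D^2+nLD]$ such that for all $k\ge0$,
\[
A_k\le\tfrac12A_{k-1}+\tfrac54\big(\psi_k-\psi_{k+1}+E_k\big),\qquad\text{where}\quad E_k=\frac{\gamma\sigma^2\Lambda_k}{\beta}+\sigma D\sqrt{\gamma2^k}.
\]
\end{lem}

Consider the epochs $k_1,\dots,k_2$. Their computation slots contribute at most $\sum_kA_k$ to the expected regret. By~\eqref{eq:anchor}, the slots of step 1 contribute at most $2\sum_kA_{k-1}$. By convexity, the gossip slots contribute at most the expected sum of $\phi$ over the points produced by~\eqref{eq:update}. Each such point, except the last one at each node, is the next prediction in a computation slot, so this sum is at most $\sum_kA_k+nLD$.

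Summing Lemma~\ref{lem:epoch} gives $\sum_kA_k\le A_{k_1-1}+\frac52(\psi_{k_1}+\sum_kE_k)$. Hence the expected regret in these epochs is at most
\begin{equation}\label{eq:range}
6A_{k_1-1}+10\Big(\psi_{k_1}+\sum_{k=k_1}^{k_2}E_k\Big)+nLD .
\end{equation}
For $k\ge1$, the epochs before epoch $k$ last $3\cdot2^k-4\ge2^k$ slots in total. So the epoch $k_2$ that contains slot $T$ satisfies $\gamma2^{k_2}\le m$, and
\[
\sum_{k=0}^{k_2}E_k\le\frac{4\gamma\sigma^2\Lambda}{\beta}+3.5\,\sigma D\sqrt m .
\]
Take $k_1=0$ in~\eqref{eq:range} and substitute the value of $\beta$. This proves the theorem.\qed

\medskip
We record one more consequence of Lemma~\ref{lem:epoch}. With the degree weights and $\beta=5K+\sigma\sqrt\tau/D$, Lemma~\ref{lem:spec} gives
\begin{equation}\label{eq:Ek}
\psi_k\le10nM+2\sigma D\sqrt{n\gamma},\qquad E_k\le29\,\sigma D\sqrt{n\gamma}+\sigma D\sqrt{\gamma2^k}.
\end{equation}
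Induction on $k$ then yields
\begin{equation}\label{eq:Ak}
A_k\le C\big(nM+\sigma D\sqrt{n\gamma}+\sigma D\sqrt{\gamma2^k}\big).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:epoch}}
\label{sec:epoch}

Fix the epoch $k$, and write $J=2^k$ and $N=\tau J$. We stack the variables of the nodes into vectors in $(\R^d)^n$, on which $n\times n$ matrices act blockwise. Let $\mathbf w^*$ and $\mathbf g^*$ consist of $n$ copies of $w^*$ and of $\nabla F(w^*)$. Put $B=Q^{1/2}$ and $\norm a_\pi^2=\sum_i\pi_i\norm{a_i}^2$, so that $B\mathbf w^*=0$ and $\norm{Ba}^2\le2\norm a_\pi^2$.

The $j$th update of the epoch takes $w^j$ to $w^{j+1}$ using the gradient estimate $g^j$, for $j=1,\dots,N$. Round $t$ takes $a^{t-1}$ to $a^t$, for $t=1,\dots,J$. The whole epoch takes $\wbar$ to $\wbar^+$. Define
\[
v^0=0,\qquad v^t=v^{t-1}+\kappa Ba^t,\qquad \tilde v^t=v^{t-1}+\kappa Ba^{t-1}.
\]
During round $t$ we then have $z+\kappa q=B\tilde v^t$. Finally, let $\Phi$ and $\Phi^+$ be the values of
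\[
\tfrac\beta2\big(\norm{w-\mathbf w^*}^2+\norm{a-\mathbf w^*}_\pi^2+\norm{\wbar-\mathbf w^*}^2\big)\in[0,\,2n\beta D^2]
\]
at the start and at the end of the epoch.

\paragraph{The primal updates.}
For an update in round $t$, the optimality condition of~\eqref{eq:update} gives
\[
\Big\langle g^j+B\tilde v^t+\beta(w^{j+1}-w^j)+\tfrac\beta\tau\operatorname{diag}(\pi)(w^{j+1}-a^{t-1})+\tfrac\beta N(w^{j+1}-\wbar),\;w^{j+1}-\mathbf w^*\Big\rangle\le0 .
\]
The expression $\ip{p-p'}{p-w^*}$ is convex in $p$ and equals $\frac12(\norm{p-w^*}^2-\norm{p'-w^*}^2+\norm{p-p'}^2)$. Sum over $j$. Apply Jensen's inequality within each round to the fourth term, and over the whole epoch to the fifth. The result is
\begin{multline}\label{eq:primal}
\sum_j\ip{g^j}{w^{j+1}-\mathbf w^*}+\tau\sum_t\ip{\tilde v^t}{Ba^t}\\
\le\Phi-\Phi^+-\frac\beta2\Big(\sum_j\norm{w^{j+1}-w^j}^2+\sum_t\norm{a^t-a^{t-1}}_\pi^2+\norm{\wbar^+-\wbar}^2\Big).
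\end{multline}

\paragraph{The dual updates.}
For any vector $v$,
\begin{align*}
\ip{v-v^t}{Ba^t}&=\tfrac1{2\kappa}\big(\norm{v-v^{t-1}}^2-\norm{v-v^t}^2\big)-\tfrac\kappa2\norm{Ba^t}^2,\\
\ip{v^t-\tilde v^t}{Ba^t}&=\kappa\ip{B(a^t-a^{t-1})}{Ba^t}\le\tfrac\kappa2\norm{Ba^t}^2+\kappa\norm{a^t-a^{t-1}}_\pi^2 .
\end{align*}
Add these, sum over $t$, and use $\kappa=\beta/(2\tau)$ and $\tau\sum_ta^t=N\wbar^+$. We obtain
\begin{equation}\label{eq:dual}
N\ip{Bv}{\wbar^+-\mathbf w^*}-\tau\sum_t\ip{\tilde v^t}{Ba^t}\le\frac{\tau^2}\beta\norm v^2+\frac\beta2\sum_t\norm{a^t-a^{t-1}}_\pi^2 .
\end{equation}
Let $\xi_i=\ghat_i-\nabla F(u_i)$ be the anchor error, with $\xi=0$ if $k=0$, and let $h^j=g^j-\xi$. Adding~\eqref{eq:primal} and~\eqref{eq:dual} gives
\begin{equation}\label{eq:sum}
\sum_j\Big(\ip{h^j}{w^{j+1}-\mathbf w^*}+\frac\beta2\norm{w^{j+1}-w^j}^2\Big)\le\Phi-\Phi^++Y,
\end{equation}
where
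\[
Y=\frac{\tau^2}\beta\norm v^2-N\ip{\xi+Bv}{\wbar^+-\mathbf w^*}-\frac\beta2\norm{\wbar^+-\wbar}^2 .
\]

\paragraph{The anchor errors.}
Inequality~\eqref{eq:sum} holds for every realization and every $v$, so $v$ may depend on $\xi$. Take
\[
v=-J^2B(I+J^2Q)^{-1}\xi .
\]
Let $\xi^\parallel$ consist of $n$ copies of $\frac1n\sum_i\xi_i$. Then $\xi+Bv=\xi^\parallel+\varrho$, where $\varrho=(I+J^2Q)^{-1}(\xi-\xi^\parallel)$. Young's inequality gives $-N\ip\varrho{\wbar^+-\wbar}-\frac\beta2\norm{\wbar^+-\wbar}^2\le N^2\norm\varrho^2/\beta$. Therefore
\[
Y\le ND\sqrt n\,\norm{\xi^\parallel}-N\ip\varrho{\wbar-\mathbf w^*}+\frac{\tau^2}\beta\big(\norm v^2+J^2\norm\varrho^2\big).
\]
If $k=0$, the right side is zero. If $k\ge1$, condition on $\wbar$ and the anchors. The $\xi_i$ are then independent and centered, with $\E\norm{\xi_i}^2\le\sigma^2/N$. So the second term has mean zero, and $\E\norm{\xi^\parallel}^2\le\sigma^2/N$.

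In the third term, $\norm v^2+J^2\norm\varrho^2=\ip\xi{H\xi}$ for a matrix $H\succeq0$ whose nonzero eigenvalues are
\[
\frac{J^4\nu_j+J^2}{(1+J^2\nu_j)^2}=\frac{J^2}{1+J^2\nu_j},\qquad j\ge2 .
\]
By independence, $\E\ip\xi{H\xi}\le\sigma^2\operatorname{tr}(H)/N=n\sigma^2\Lambda_k/\tau$. Since $nN=\gamma2^k$, we conclude that $\E Y\le E_k$ for $k\ge1$.

\paragraph{The local noise.}
By Young's inequality, the $j$th term on the left of~\eqref{eq:sum} is at least
\[
\ip{h^j}{w^j-\mathbf w^*}-\frac1{2\beta}\norm{h^j-\mathbf g^*}^2+\ip{\mathbf g^*}{w^{j+1}-w^j}.
\]
Given the past, $h_i^j$ has mean $\nabla F(w_i^j)$. So the first terms add up to $A_k$ in expectation. For $k\ge1$, the vector $h_i^j-\nabla F(w^*)$ equals $\nabla f(w_i^j,x)-\nabla f(w^*,x)$ minus the centered version of $\nabla f(u_i,x)-\nabla f(w^*,x)$. By Lemma~\ref{lem:var}, its conditional second moment is at most $2K\ell(w_i^j)+2K\ell(u_i)$. For $k=0$, the same argument gives $2K\ell(w_i^j)+2\sigma^2$, and the term $2\sigma^2$ contributes $\gamma\sigma^2/\beta\le E_0$ in total.

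Define $\psi_k=\E[\Phi+\ip{\mathbf g^*}{w^1-\mathbf w^*}]$. The inner product lies in $[0,nLD]$, because $w^*$ is optimal. Taking expectations in~\eqref{eq:sum} and using~\eqref{eq:anchor}, we find
\[
\Big(1-\frac K\beta\Big)A_k\le\frac{2K}\beta A_{k-1}+\psi_k-\psi_{k+1}+E_k .
\]
The lemma follows because $K/\beta\le1/5$.\qed

\subsection{Proof of Theorem~\ref{thm:interval}}

Let $r_k=\max_i\E\,\phi(p_i^k)$. The standard bound for stochastic gradient descent shows that each node has expected regret at most $LD\sqrt\tau$ in stage $0$. By convexity, $\theta_0r_0\le LD$. The heart of the proof is the estimate
\begin{equation}\label{eq:key}
\sum_{k=0}^{\bar k}\theta_kr_k\le CU .
\end{equation}
Bounding each term separately would lose a factor of $\bar k$.

\paragraph{Deduction of the theorem.}
Each $p_i^k$ is used for at most $C2^k$ slots, including $p_i^{\bar k}$. By~\eqref{eq:key}, the expected regret incurred before the switch to the predictions of the gossip method is at most
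\[
nLD\sqrt\tau+Cn\sqrt\tau\sum_k\theta_kr_k\le CU\sqrt{n\gamma}.
\]
If the switch occurs within the horizon, then $m\ge\gamma2^{\bar k+1}>n\gamma$. For $k>\bar k$, \eqref{eq:Ek} gives $E_k\le30\sigma D\sqrt{\gamma2^k}$. Now apply~\eqref{eq:range} with $k_1=\bar k+1$, together with~\eqref{eq:Ek} and~\eqref{eq:Ak}. The remaining regret is at most $C(nM+\sigma D\sqrt m)$, which gives the theorem.

\paragraph{A potential.}
To prove~\eqref{eq:key}, define for $\theta>0$ and $s\in\R^d$
\[
H_s(w)=\ip s{w-w_0}+\frac\alpha2\norm{w-w_0}^2,\qquad \Gamma(\theta,s)=\min_{w\in\W}\{\theta\phi(w)+H_s(w)\}.
\]
The function $\Gamma$ is $D$-Lipschitz in $s$, and $0\le\Gamma(\theta,0)\le U/2$. Let $w_\theta$ be the minimizer for $s=0$. Strong convexity gives
\[
-\frac{\norm s^2}{2\alpha}\le\Gamma(\theta,s)-\Gamma(\theta,0)-\ip s{w_\theta-w_0}\le0 .
\]
Hence every centered random vector $S$ with $\E\norm S^2\le L^2$ satisfies
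\begin{equation}\label{eq:crude}
\Gamma(\theta,0)-\frac{L^2}{2\alpha}\le\E\,\Gamma(\theta,S)\le\Gamma(\theta,0),\qquad\text{where}\quad\frac{L^2}\alpha\le\frac U{\log_2(2d)} .
\end{equation}
Let $Z$ be a centered Gaussian vector with the covariance of $\nabla f(w^*,x)$, and put $\overline\Gamma(\theta)=\E\,\Gamma(\theta,Z)$. By~\eqref{eq:crude}, $|\overline\Gamma(\theta)|\le U/2$ for all $\theta$. We will bound $\theta_kr_k$ by an increment of $\overline\Gamma$, up to terms that can be summed or absorbed.

\paragraph{One stage.}
Fix a stage $k\ge1$ and one of its intervals. Write $\theta=\theta_k$ and $l=1+\log\theta$, and note that $\E\,\phi(u)\le r_{k-1}$. Let
\[
S'=\theta(\ghat-\nabla F(u)),\qquad \Delta(w)=\Psi(w)-\min_\W\Psi .
\]
Then $\theta\Psi=\theta\phi+H_{S'}$, so the output $v_R$ satisfies
\[
\theta\phi(v_R)+H_{S'}(v_R)=\Gamma(\theta,S')+\theta\Delta(v_R),\qquad
\tfrac\theta2\phi(v_R)+H_{S'}(v_R)\ge\Gamma(\tfrac\theta2,S').
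\]
Subtracting, we get
\begin{equation}\label{eq:increment}
\tfrac\theta2\phi(v_R)\le\theta\Delta(v_R)+\Gamma(\theta,S')-\Gamma(\tfrac\theta2,S').
\end{equation}
Two lemmas control the right side. They are proved in Section~\ref{sec:inner} and Appendix~\ref{app:clt}.

\begin{lem}\label{lem:inner}
For a suitable universal constant $C_1$, we have $\theta\,\E\,\Delta(v_R)\le\frac1{32}\theta r_{k-1}+CUl\theta^{-1/10}$.
\end{lem}

\begin{lem}\label{lem:clt}
Let $X_1,\dots,X_N$ be i.i.d.\ centered vectors in $\R^d$ with $\norm{X_1}\le2L$, and let $Z$ be a centered Gaussian vector with the same covariance. Every $1$-Lipschitz function $\varphi$ satisfies
\[
\Big|\E\,\varphi\Big(N^{-1/2}\sum_jX_j\Big)-\E\,\varphi(Z)\Big|\le CLd^{1/3}N^{-1/6}.
\]
\end{lem}

We replace $S'$ by $Z$ in two steps. Let $S=\theta^{-1}\sum_x(\nabla f(w^*,x)-\nabla F(w^*))$, summed over the $\theta^2$ samples that form $\ghat$. Given $u$, the vector $\theta(S'-S)$ is a sum of $\theta^2$ independent centered terms. So Lemma~\ref{lem:var} with $\varepsilon=1/\theta$ gives
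\[
\E\norm{S'-S}^2\le\E V(u)\le2Klr_{k-1}+2K^2D^2/\theta^2 .
\]
Replacing $S'$ by $S$ in~\eqref{eq:increment} therefore changes the expectation of the right side by at most
\[
2D\,\E\norm{S'-S}\le2D\sqrt{2Klr_{k-1}}+\frac{3KD^2}\theta\le\frac{\theta r_{k-1}}{32}+\frac{CUl}\theta .
\]
By~\eqref{eq:crude} and Lemma~\ref{lem:clt}, replacing $S$ by $Z$ changes it by at most
\[
\epsilon_k=\min\Big\{\frac U{\log_2(2d)},\;CLD\Big(\frac d{2^k}\Big)^{1/3}\Big\}.
\]
These bounds are the same for every interval, and $\theta_k=2\theta_{k-1}$. Thus
\[
\tfrac12\theta_kr_k\le\tfrac18\theta_{k-1}r_{k-1}+\overline\Gamma(\theta_k)-\overline\Gamma(\theta_{k-1})+\epsilon_k+CU(1+\log\theta_k)\theta_k^{-1/10}.
\]

\paragraph{Summation.}
Sum over $k=1,\dots,\bar k$. The increments of $\overline\Gamma$ add up to at most $U$. The terms $\epsilon_k$ with $2^k\le d$ add up to at most $U$, and the others form a geometric series with sum at most $CLD$. The last terms add up to at most $CU$, since $\theta_k\ge2^k$. The first term on the right is absorbed by the left side, apart from $\theta_0r_0/8\le U$. This proves~\eqref{eq:key}.\qed

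\subsection{Proof of Lemma~\ref{lem:inner}}
\label{sec:inner}

This is the usual analysis of the accelerated method~\cite{Lan}, with a variance that is bounded by the current error, as in~\cite{WS}. Since $K\le\alpha$, the gradient of $\Psi$ is $2\alpha$-Lipschitz. Let $w^+$ minimize $\Psi$ over $\W$. Put $b_j=j(j+1)/2$ and $e_j=G_j-\nabla\Psi(y_j)$. Given the past, $e_j$ is centered.

We have $b_jv_j=b_{j-1}v_{j-1}+j\zeta_j$ and $v_j-y_j=\frac2{j+1}(\zeta_j-\zeta_{j-1})$. Smoothness and convexity at $y_j$ give the first inequality below, and the projection gives the second:
\begin{align*}
b_j\Delta(v_j)&\le b_{j-1}\Delta(v_{j-1})+j\ip{\nabla\Psi(y_j)}{\zeta_j-w^+}+2\alpha\norm{\zeta_j-\zeta_{j-1}}^2,\\
j\ip{G_j}{\zeta_j-w^+}&\le\tfrac\omega2\big(\norm{\zeta_{j-1}-w^+}^2-\norm{\zeta_j-w^+}^2-\norm{\zeta_j-\zeta_{j-1}}^2\big).
\end{align*}
Moreover,
\[
-j\ip{e_j}{\zeta_j-w^+}\le-j\ip{e_j}{\zeta_{j-1}-w^+}+\frac{j^2}\omega\norm{e_j}^2+\frac\omega4\norm{\zeta_j-\zeta_{j-1}}^2 .
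\]
If $C_1\ge8$, then $2\alpha\le\omega/4$. Adding the three inequalities and summing, we see that $X=\max_{j\le R}b_j\E\,\Delta(v_j)$ satisfies
\begin{equation}\label{eq:X}
X\le\frac{\omega D^2}2+\frac1\omega\sum_{j=1}^Rj^2\,\E\norm{e_j}^2 .
\end{equation}

Next we bound the noise. Comparing $\Psi(w)$ with $\Psi(w^*)$ shows that $\theta\phi(w)\le\theta\Delta(w)+D\norm{S'}+U/2$. Since $\E\norm{S'}\le L$, it follows that $\E\,\phi(v_j)\le\E\,\Delta(v_j)+2U/\theta$. Clearly $\E\norm{e_1}^2\le K^2D^2/R$. For $j\ge2$, we use $\norm{y_j-v_{j-1}}\le2D/j$ to get
\[
\E\norm{e_j}^2\le\frac1R\,\E\norm{\nabla f(y_j,x)-\nabla f(u,x)}^2\le\frac3R\Big(\frac{4K^2D^2}{j^2}+\E V(v_{j-1})+\E V(u)\Big).
\]
Apply Lemma~\ref{lem:var} with $\varepsilon=1/\theta$, and use $j^2\le4b_{j-1}$ and $KD^2\le U$. For a universal constant $C_0$ and all $j\le R$, this gives
\[
j^2\,\E\norm{e_j}^2\le\frac{C_0}R\Big(K^2D^2+KlX+KlR^2\big(r_{k-1}+U/\theta\big)\Big).
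\]
Choose $C_1=\max\{8,128C_0\}$, so that $C_0Kl/\omega\le\theta^{-1/10}/128$. Substitute into~\eqref{eq:X} and absorb the term in $X$ to obtain
\[
X\le3\omega D^2+\tfrac1{64}\theta^{-1/10}R^2\big(r_{k-1}+U/\theta\big).
\]
Finally, $\E\,\Delta(v_R)\le2X/R^2$ and $\theta\omega D^2/R^2\le C_1Ul\theta^{-1/10}$. The lemma follows.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\W$ be a segment, identified with $[-D/2,D/2]$, and let $f(w,x)=xw$. Fix $N\ge1$ and put $\varepsilon=1/(4\sqrt N)$. Consider the two distributions on $\{-\sigma,\sigma\}$ with means $\pm\sigma\varepsilon$. For these, $\phi(w)=\sigma\varepsilon(D/2\pm w)$.

Their Kullback--Leibler divergence is at most $4\varepsilon^2$. By Pinsker's inequality, the two laws of $N$ samples are within total variation distance $1/2$. Hence any predictor that depends on at most $N$ samples has
\[
\E\,\phi\ge\frac{\sigma\varepsilon D}4=\frac{\sigma D}{16\sqrt N}
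\]
on average over the two distributions.

Taking $N=m$ gives regret at least $\sigma D\sqrt m/16$. Each of the $\gamma$ predictions in the first slot depends on at most $\tau$ samples, so taking $N=\tau$ gives regret at least $\sigma D\sqrt{n\gamma}/16$. The larger of these two bounds implies the first claim. On a path, an output after $T$ slots depends on at most $N=\tau T\min\{n,3T\}$ samples, which implies the second.\qed

\subsection{Proof of Theorem~\ref{thm:opt}}

Let $k$ be the last completed epoch. Epoch $k+1$ would end after $3\cdot2^{k+2}-4$ slots, so $m/12\le\gamma2^k\le m$. Each $\widehat w_i$ is the average of the $N_k$ points produced by~\eqref{eq:update} in epoch $k$. All but the last of these are predictions counted in $A_k$. By convexity,
\[
N_k\sum_i\E\,\phi(\widehat w_i)\le A_k+nLD .
\]
Divide by $nN_k=\gamma2^k$ and apply~\eqref{eq:Ak}.\qed

\section{Discussion}
\label{sec:discussion}

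Table~\ref{tab:comparison} compares the overheads. Kluger et al.~\cite{KAK} state an optimization bound rather than a regret bound. Their row shows what results from restarting their method at doubling times and summing the errors.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}\hline
Method & Overhead & Ring, $\gamma=n$ & Expander, $\gamma=n$\\ \hline\hline
Dekel et al.~\cite{Dekel} & $\gamma\operatorname{diam}(G)$ & $n^2$ & $n\log n$\\ \hline
Tsianos and Rabbat~\cite{TR} & $\gamma\log n/\rho$ & $n^3\log n$ & $n\log n$\\ \hline
Kluger et al.~\cite{KAK} & $\gamma\,\mathrm{polylog}/\sqrt\rho$ & $n^2\,\mathrm{polylog}$ & $n\,\mathrm{polylog}$\\ \hline
Theorem~\ref{thm:gossip} & $\sqrt{n\gamma\Lambda}$ & $n\sqrt{\log n}$ & $n$\\ \hline
Theorem~\ref{thm:interval}, fixed $d$ & $\sqrt{n\gamma}$ & $n$ & $n$\\ \hline
Lower bound & $\sqrt{n\gamma}$ & $n$ & $n$\\ \hline
\end{tabular}
\caption{Order of the term added to $\sqrt m$ in the regret. The spectral gap is $\rho$, and the expander has constant degree.}
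\label{tab:comparison}
\end{table}

The improvement rests on two features of the model of~\cite{TR}. All nodes sample from the same distribution, and each individual loss is smooth, so that it pays to evaluate two gradients on one sample. The method of~\cite{KAK} needs neither feature. Being accelerated, it also gives a better final optimization error than Theorem~\ref{thm:opt} on well-connected graphs. With $\tau=1$, our range $n\lesssim\sqrt m$ is the larger one when $\rho\lesssim m^{-1/2}$. When the losses are adversarial, the network must enter the leading term of the regret~\cite{Wan}.

Several authors have looked beyond the spectral gap. Berthier et al.~\cite{BBG} design gossip iterations for local averaging from the spectral density. Vogels et al.~\cite{VHJ} and Takezawa et al.~\cite{TKS} show that the whole spectrum governs the noise in decentralized stochastic gradient descent. The linear-speedup bound of~\cite{TKS} still contains a term of order $1/(\rho T)$. Barnea et al.~\cite{BLM} prove graph-independent regret bounds for cooperative bandits.

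Tyurin and Richt\'arik~\cite{TyR} aggregate gradients over a neighbourhood of a chosen node and give nearly optimal time bounds for nonconvex problems, together with accelerated convex variants. Our intervals serve the same purpose. On a ring with $\gamma=n$, accelerated mini-batching over radius $r$ has an error bound of order $r^2/T^2+1/\sqrt{rT}$. Optimizing $r$ and summing over time leads to an overhead of order $n^{4/3}$, so that approach alone does not give our bounds.

Variance reduction has been used before to save communication. With exact global averages, Lee et al.~\cite{Lee} and Wang et al.~\cite{WWS} need only logarithmically many averaging rounds when $m\gtrsim n^2$. The analysis in~\cite{WWS} is for least squares. The threshold in Theorem~\ref{thm:opt} is thus anticipated by their work, up to logarithms. The theorem shows that it can be reached by gossip, with constant memory and without those logarithms. We have not found in earlier work the cancellation of anchor errors by the choice of $v$ in Section~\ref{sec:epoch}, or the telescoping estimate~\eqref{eq:key}.

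\section{Conclusion and Future Work}
\label{sec:conc}

For smooth convex losses and i.i.d.\ data in fixed dimension, the minimax regret of distributed online prediction is $\Theta(\sqrt m+\sqrt{n\gamma})$, whatever the connected network. Gossip alone attains this rate on expanders and square grids, and on all connected graphs once $m\ge n\gamma\log n$.

We do not know whether the factor $\sqrt{\log(2\min\{n,d\})}$ can be removed from the overhead in high dimension. In our proof the dimension enters only through Lemma~\ref{lem:clt}. We also do not know whether gossip alone attains the exact rate on a path, since the interval method relies on a spanning tree. Finally, both methods are synchronous, and we have not tried to optimize the dependence of the overhead on $K$ and $L$.

\appendix

\section{Proof of Lemma~\ref{lem:var}}
\label{app:var}

Fix $x$, write $f=f(\cdot,x)$, and let $v,w\in\W$ and $\delta=w-v$. We prove two inequalities that are preserved under limits. So we may assume that $v$ and $w$ are interior points and, after mollification, that $f$ is smooth near the segment between them.

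The Hessian $H_s$ at $v+s\delta$ satisfies $0\preceq H_s\preceq KI$, and hence $\norm{H_s\delta}^2\le K\ip\delta{H_s\delta}$. Since $\nabla f(w)-\nabla f(v)=\int_0^1H_s\delta\,ds$, Jensen's inequality gives
\[
\norm{\nabla f(w)-\nabla f(v)}^2\le K\ip{\nabla f(w)-\nabla f(v)}{\delta}.
\]
For the second inequality, split the integral at $1-\varepsilon$ and apply Cauchy--Schwarz:
\begin{align*}
\norm{\nabla f(w)-\nabla f(v)}^2&\le2\int_0^{1-\varepsilon}\frac{ds}{1-s}\int_0^1(1-s)\norm{H_s\delta}^2ds+2K^2D^2\varepsilon^2\\
&\le2K\log(1/\varepsilon)\big(f(w)-f(v)-\ip{\nabla f(v)}\delta\big)+2K^2D^2\varepsilon^2 .
\end{align*}
Take $v=w^*$, average over $x$, and use $\ip{\nabla F(w^*)}{w-w^*}\ge0$.\qed

\section{Proof of Lemma~\ref{lem:spec}}
\label{app:spec}

We first show that every $\varphi\in\R^n$ with zero sum satisfies
\begin{equation}\label{eq:nash}
\norm\varphi_\infty^4\le320\,\norm\varphi^2\,\varphi^TQ\varphi .
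\end{equation}
We may assume that $h=\norm\varphi_\infty=\varphi_{i_0}>0$. Let $A=\{i:\varphi_i>h/2\}$ and $A'=\{i:\varphi_i>3h/4\}$. Then $|A|\le4\norm\varphi^2/h^2$, so it suffices to prove that $\varphi^TQ\varphi\ge h^2/(80|A|)$.

Suppose that some $i\in A'$ has degree at least $2|A|$. Then at least half of its neighbours lie outside $A$. Each of the corresponding edges has weight at least $1/\deg i$, so $\varphi^TQ\varphi\ge h^2/32$.

Otherwise, take a shortest path $i_0,\dots,i_r$ from $i_0$ to the complement of $A'$, which is nonempty. All neighbours of $i_0,\dots,i_{r-2}$ lie in $A'$, and no node is adjacent to more than three nodes of a shortest path. Also $\deg i_{r-1}<2|A|$. Hence
\[
\sum_{s<r}\frac1{c_{i_si_{s+1}}}\le\sum_{s<r}\deg i_s\le5|A| .
\]
Cauchy--Schwarz along the path gives $(h/4)^2\le5|A|\,\varphi^TQ\varphi$. This proves~\eqref{eq:nash}.

For $j\ge2$, consider the orthogonal projector onto the span of the eigenvectors for $\nu_2,\dots,\nu_j$. Its trace is $j-1$, so it has a diagonal entry $p\ge(j-1)/n$. The corresponding column $\varphi$ has zero sum and satisfies $\norm\varphi_\infty\ge p$, $\norm\varphi^2=p$ and $\varphi^TQ\varphi\le\nu_jp$. By~\eqref{eq:nash}, $p^2\le320\nu_j$, which gives the bound on $\nu_j$. It follows that $\Lambda\le1+18\sum_{j=1}^{n-1}1/j$, and that for $k\ge1$,
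\[
\Lambda_k\le\frac1n\int_0^\infty\frac{2^k\,ds}{1+(2^ks/(18n))^2}=9\pi<29 .\tag*{\qed}
\]

\section{Proof of Lemma~\ref{lem:path}}
\label{app:path}

Take a depth-first tour of a rooted spanning tree. It crosses each tree edge once in each direction. Mark the first visit to each node of even depth and the last visit to each node of odd depth, and order the nodes by their marks.

A step from odd to even depth always has a marked end. If it goes down, it ends in a first visit, and if it goes up, it starts from a last visit. Every second step is of this kind, so consecutive marks are at most three steps apart.

The pieces of the tour between consecutive marks share no directed edge. All messages to successors can therefore be relayed in three slots, and all messages to predecessors in three more.\qed

\section{Proof of Lemma~\ref{lem:clt}}
\label{app:clt}

We use Lindeberg's replacement argument. Let $Z'$ be a standard Gaussian vector in $\R^d$, and let $\varphi_\eta(s)=\E\,\varphi(s+\eta Z')$ for $\eta>0$. Then $|\varphi_\eta-\varphi|\le\eta\sqrt d$. The third derivative of $\varphi_\eta$ in a direction $h$ equals
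\[
\eta^{-2}\,\E\big[\ip{\nabla\varphi(s+\eta Z')}h\big(\ip{Z'}h^2-\norm h^2\big)\big],
\]
which is at most $2\norm h^3/\eta^2$ in absolute value.

Replace the $X_j$ one at a time by independent copies of $Z$. The first two moments agree, and $\E\norm{X_1}^3+\E\norm Z^3\le CL^3$. By Taylor's theorem, each replacement changes the expectation of $\varphi_\eta$ by at most $CL^3\eta^{-2}N^{-3/2}$. The total error is thus at most $2\eta\sqrt d+CL^3\eta^{-2}N^{-1/2}$. Take $\eta=L(dN)^{-1/6}$.\qed

\end{document}
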